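\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\title[Pro-Perfect Torsion Classes]{Pro-Perfect Torsion Classes and the Exact
Range of the Noncommutative MGM Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{exa}[equation]{Example}
\newtheorem{que}[equation]{Question}
\newtheorem{conv}[equation]{Convention}
\numberwithin{equation}{section}

\newcommand{\sub}{\subseteq}
\newcommand{\opn}{\operatorname}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathrm{L}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
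\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Filt}{\operatorname{Filt}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\cM}{\mathsf{M}}
\newcommand{\cT}{\mathsf{T}}
\newcommand{\cS}{\mathsf{S}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\RG}{\mathrm{R}\Gamma}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\LL}{\mathrm{L}\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\til}[1]{\tilde{#1}}
\newcommand{\rmitem}[1]{\item[\textup{(#1)}]}

\begin{document}

\begin{abstract}
Let $A$ be a ring, and let $\cT$ be a hereditary torsion class of $A$-modules.
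Vyas and Yekutieli proved a noncommutative MGM Equivalence when $A$ is flat over
the base ring and $\cT$ is weakly stable, quasi-compact and finite dimensional.

We find the necessary and sufficient condition, over an arbitrary ring: $\cT$
must be weakly stable and \emph{pro-perfect}. The latter means that the
transition maps between cyclic torsion modules eventually factor through perfect
complexes. Such a class can have infinite dimension. It can also fail to support
any nonzero perfect complex, even over a left noetherian ring.

We then determine when the right adjoint of derived torsion is derived adic
completion, and we answer two questions of Vyas and Yekutieli about this adjoint.
For bounded below complexes we prove their theorem on symmetric derived torsion
assuming weak stability alone.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

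A finitely generated ideal $\fa$ in a commutative ring $A$ has a torsion functor
$\Ga_{\fa}$ and a completion functor $\La_{\fa}$. Suppose $\fa$ is \emph{weakly
proregular}, which is a condition on the Koszul complexes of its generators. Then
the derived functors $\RG_{\fa}$ and $\LL_{\fa}$ on the unbounded derived
category $\cD(A)$ are adjoint and idempotent, and their essential images are
equivalent. This is the \emph{MGM Equivalence} of Porta, Shaul and Yekutieli
\cite{PSY}, which builds on \cite{Ma}, \cite{GM}, \cite{AJL} and \cite{Sn}.

Now let $A$ be any ring, central over a commutative base ring $\K$, and let
$\cM(A)$ be its category of left modules. A \emph{torsion class}
$\cT \sub \cM(A)$ is always hereditary: it is closed under submodules, quotients,
extensions and direct sums. It has a torsion functor $\Ga_{\cT}$, and a Gabriel
filter $\Filt(\cT)$, consisting of the left ideals $\fa$ with $A / \fa \in \cT$.
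Following Vyas and Yekutieli \cite{VY}, the class $\cT$ is called:
\begin{itemize}
\item \emph{weakly stable}, if $\RR^q \Ga_{\cT}(\Ga_{\cT}(I)) = 0$ for all
injective modules $I$ and all $q > 0$;
\item \emph{quasi-compact}, if all $\RR^q \Ga_{\cT}$ commute with direct sums of
modules;
\item \emph{finite dimensional}, if $\RR^q \Ga_{\cT} = 0$ on $\cM(A)$ for
$q \gg 0$.
\end{itemize}
Put $P := \RG_{\cT}(A)$, a complex of bimodules, and $G_{\cT} := \RHom_A(P, -)$.
There are canonical morphisms $\si : \RG_{\cT} \to \opn{Id}$ and
$\tau : \opn{Id} \to G_{\cT}$. A complex $M$ is \emph{derived torsion} if $\si_M$
is an isomorphism, and \emph{derived complete} if $\tau_M$ is an isomorphism.

\begin{thm}[{\cite[Theorem 0.6]{VY}}] \label{thm:VY}
Assume that $A$ is flat over $\K$, and that $\cT$ is weakly stable,
quasi-compact and finite dimensional. Then\textup{:}
\begin{enumerate}
\item $(\RG_{\cT}, G_{\cT})$ is an adjoint pair of functors on $\cD(A)$.
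\item Both $(\RG_{\cT}, \si)$ and $(G_{\cT}, \tau)$ are idempotent.
\item Their essential images consist of the derived torsion complexes and of the
derived complete complexes, respectively.
\item They restrict to quasi-inverse equivalences between these two images.
\end{enumerate}
\end{thm}

To our knowledge this is the most general result of its kind for torsion classes
over noncommutative rings. The sequel \cite{Vy} works with the same hypotheses.
\emph{Our aim is to determine exactly when the conclusions of Theorem
\ref{thm:VY} hold, and when $G_{\cT}$ is derived completion.}

\begin{dfn} \label{dfn:main}
Let $\cT \sub \cM(A)$ be a torsion class.
\begin{enumerate}
\item $\cT$ is \emph{pro-perfect} if every $\fa \in \Filt(\cT)$ contains some
$\fb \in \Filt(\cT)$ such that the surjection $A / \fb \to A / \fa$ factors, in
$\cD(A)$, through a perfect complex.
\item $\cT$ is \emph{locally finite dimensional} if for every
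$\fa \in \Filt(\cT)$ there is some $q \geq 1$ such that
$\Ext^q_A(A / \fa, M) \to \RR^q \Ga_{\cT}(M)$ is zero for all modules $M$.
\item $\cT$ is \emph{weakly proregular} if it is weakly stable and pro-perfect.
\end{enumerate}
\end{dfn}

For a finitely generated ideal in a commutative ring, item (3) agrees with the
classical notion; see Corollary \ref{cor:comm}. Let $\cT^{\perp}$ be the category
of complexes $M$ such that $\RHom_A(N, M) = 0$ for all $N \in \cT$. Our main
theorem is the following.

\begin{thm}[Noncommutative MGM Equivalence] \label{thm:A}
Let $A$ be any ring, and let $\cT \sub \cM(A)$ be any torsion class. These
conditions are equivalent\textup{:}
\begin{enumerate}
\rmitem{i} $\cT$ is weakly proregular.
\rmitem{ii} $\cT$ is weakly stable, quasi-compact and locally finite dimensional.
\rmitem{iii} $\cT$ is weakly stable, and $\cT^{\perp}$ is closed under direct
sums.
\rmitem{iv} The functor $\RG_{\cT}$ on $\cD(A)$ is idempotent and has a right
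adjoint.
\rmitem{v} Conclusions \textup{(1)--(4)} of Theorem \textup{\ref{thm:VY}} hold.
\end{enumerate}
\end{thm}

We prove this, with bimodule coefficients, as Theorem \ref{thm:MGM}. In the
absence of flatness, bimodules are taken over DG ring resolutions, as was
proposed in \cite{VY}. The key step is Theorem \ref{thm:rep}, by which
$\RG_{\cT} \cong P \Lot_A (-)$ if and only if $\cT$ is pro-perfect. This
isomorphism was obtained in \cite[Theorem 0.4]{VY} under all the hypotheses of
Theorem \ref{thm:VY}.

Theorem \ref{thm:A} covers new cases already for an ideal generated by one normal
element (Example \ref{exa:inf}). None of the three conditions in (ii) can be
omitted (Examples \ref{exa:tri} and \ref{exa:lie}).

It is natural to hope that the perfect complexes in Definition \ref{dfn:main} can
be chosen with torsion cohomology, as Koszul complexes are. The equivalence would
then be of the kind studied by Dwyer and Greenlees \cite{DG}. This is not so.

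\begin{thm} \label{thm:B}
There is a left noetherian ring $A$, with a nonzero weakly proregular torsion
class $\cT$, such that every perfect complex with cohomology in $\cT$ is zero.
\end{thm}

See Theorem \ref{thm:nokoszul}. Next we turn to completion. Let $\fa \sub A$ be a
two-sided ideal, finitely generated on each side. The modules whose elements are
killed by powers of $\fa$ form torsion classes $\cT_{\fa} \sub \cM(A)$ and
$\cT^{\op}_{\fa} \sub \cM(A^{\op})$, with torsion functors $\Ga_{\fa}$ and
$\Ga_{\fa^{\op}}$. Vyas \cite[Section 6]{Vy} showed that $\LL_{\fa}$ is right
adjoint to $\RG_{\fa}$ when $\fa$ is generated by one regular normal element. The
general answer is this.

\begin{thm}[Derived Completion] \label{thm:C}
For such an ideal $\fa$, these conditions are equivalent\textup{:}
\begin{enumerate}
\rmitem{i} $\RG_{\fa}$ is idempotent, and $\LL_{\fa}$ is its right adjoint.
\rmitem{ii} $\cT_{\fa}$ and $\cT^{\op}_{\fa}$ are weakly proregular, and all the
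bimodules $\RR^q \Ga_{\fa}(A)$ and $\RR^q \Ga_{\fa^{\op}}(A)$ are torsion on both
sides.
\end{enumerate}
In this case conclusions \textup{(1)--(4)} of Theorem \textup{\ref{thm:VY}} hold
with $\LL_{\fa}$ in place of $G_{\cT}$.
\end{thm}

This is Theorem \ref{thm:compl}. Two questions close \cite[Section 8]{VY}. The
first asks when $G_{\cT}$ is the left derived functor of some additive functor,
and Proposition \ref{prop:anyLa} gives a necessary and sufficient condition. The
second asks whether $G_{\cT}$ has finite cohomological dimension under the
hypotheses of Theorem \ref{thm:VY}. The answer is no, by Example
\ref{exa:tri}(c).

Our last theorem compares left and right torsion. Let $B$ be a second central
$\K$-ring, and let $\cS^{\op} \sub \cM(B^{\op})$ be a torsion class. As in
\cite{VY}, a complex $M$ of $A$-$B$-bimodules has \emph{weakly symmetric derived
torsion} if the cohomologies of $\RG_{\cT}(M)$ and $\RG_{\cS^{\op}}(M)$ are
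torsion on both sides. A \emph{symmetry isomorphism} is an isomorphism
$\RG_{\cT}(M) \cong \RG_{\cS^{\op}}(M)$ compatible with the morphisms to $M$.

\begin{thm}[Symmetric Derived Torsion] \label{thm:D}
Let $\cT$ and $\cS^{\op}$ be weakly stable, and let $M$ have weakly symmetric
derived torsion. Assume that $M$ is bounded below, or else that both classes are
finite dimensional. Then $M$ has a unique symmetry isomorphism, and it is
functorial in $M$.
\end{thm}

The prototype is due to Van den Bergh \cite{VdB}. In \cite[Theorem 0.7]{VY},
which repairs \cite[Theorem 1.23]{YZ}, both rings are flat and both classes are
also quasi-compact and finite dimensional. For graded variants see
\cite[Theorem 16.5.8]{Ye} and \cite{Mi}. Theorem \ref{thm:D} is proved in Section
\ref{sec:symm}. There we also show that weak stability is necessary, and that the
conclusion can fail for unbounded complexes even if both classes are weakly
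proregular.

\section{Derived Torsion and Weak Stability} \label{sec:prelim}

In this section we fix notation and collect three elementary lemmas. Our
reference for DG rings, resolutions and derived functors is \cite{Ye}.

\begin{conv}
The rings $A$ and $B$ are central over $\K$, and are not assumed to be flat. We
fix quasi-isomorphisms $\til{A} \to A$ and $\til{B} \to B$ from nonpositive
central DG $\K$-rings that are K-flat over $\K$. Unadorned tensor products are
over $\K$, and
\[ \cD(A, B) := \cD(\til{A} \ot \til{B}^{\op}) . \]
A torsion class $\cT \sub \cM(A)$ is given, and we abbreviate $\Ga := \Ga_{\cT}$.
\end{conv}

Restriction along quasi-isomorphisms identifies $\cD(A, B)$ with
$\cD(A \ot \til{B}^{\op})$ and with $\cD(\til{A} \ot B^{\op})$. If one of the
rings is flat, this is the usual derived category of bimodules. In particular
$\cD(A, \K) = \cD(A)$. An object $X \in \cD(A, A)$ gives an adjoint pair of
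functors $X \Lot_{\til{A}} (-)$ and $\RHom_{\til{A}}(X, -)$ on $\cD(A, B)$. We
write them with the subscript $A$.

If $M$ is a DG module over $A \ot \til{B}^{\op}$, then $\Ga(M)$ is a DG
submodule. Using K-injective resolutions we obtain a functor $\RG$ on
$\cD(A, B)$, and morphisms
\[ \Ga(M) \xrightarrow{\ \xi_M\ } \RG(M) \xrightarrow{\ \si_M\ } M \]
whose composition is the inclusion. Since $\til{B}$ is K-flat, a K-injective DG
module over $A \ot \til{B}^{\op}$ is K-injective over $A$. So $\RG$, $\xi$ and
$\si$ commute with the forgetful functor $\cD(A, B) \to \cD(A)$, and this functor
reflects isomorphisms. Torsion classes in $\cM(B^{\op})$ are treated
symmetrically.

Write $\RR^q \Ga := \HH^q \circ \RG$, also on complexes. The formula
$\Ga = \varinjlim \Hom_A(A / \fa, -)$, applied to a K-injective resolution, gives
\begin{equation} \label{eqn:colim}
\RR^q \Ga(M) = \varinjlim_{\fa \in \Filt(\cT)} \Hom_{\cD(A)}(A / \fa, M[q])
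\end{equation}
for every $M \in \cD(A)$.

Let $\Loc(\cT) \sub \cD(A)$ be the localizing subcategory generated by $\cT$.
Clearly $\Loc(\cT) \cap \cT^{\perp} = 0$. \emph{Every complex of torsion modules
lies in $\Loc(\cT)$.} Indeed, this is clear for bounded complexes. A bounded
above complex is the homotopy colimit of its stupid truncations in degrees
$\geq -n$, and any complex is the homotopy colimit of its smart truncations in
degrees $\leq n$. In particular $\RG(M) \in \Loc(\cT)$ for all $M$.

A \emph{copointed functor} $(F, \si)$ on an additive category is an additive
endofunctor with a morphism $\si : F \to \opn{Id}$. It is \emph{idempotent} if
$\si_{F(M)}$ and $F(\si_M)$ are isomorphisms for all $M$. Pointed functors are
defined dually. The next lemma is standard.

\begin{lem} \label{lem:lift}
Let $(F, \si)$ be a copointed functor. If $\si_L$ and $F(\si_M)$ are
isomorphisms, then $\si_M$ induces a bijection $\Hom(L, F(M)) \to \Hom(L, M)$.
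\end{lem}

\begin{proof}
A morphism $f : L \to M$ lifts to $F(f) \circ \si_L^{-1}$. If $g : L \to F(M)$
satisfies $\si_M \circ g = 0$, then $F(\si_M) \circ F(g) = 0$, so $F(g) = 0$.
Hence $g \circ \si_L = \si_{F(M)} \circ F(g) = 0$, and $g = 0$.
\end{proof}

\begin{lem} \label{lem:two}
If $\si_{\RG(M)}$ is an isomorphism, then so is $\RG(\si_M)$.
\end{lem}

\begin{proof}
We may take $M$ to be K-injective. Then $\xi_M$ is an isomorphism, and it
identifies $\si_M$ with the inclusion $\iota : N := \Ga(M) \to M$. The
composition $\si_N \circ \xi_N$ is the identity of $N$, so $\xi_N$ is an
isomorphism. Now use $\RG(\iota) \circ \xi_N = \xi_M \circ \Ga(\iota) = \xi_M$.
\end{proof}

\begin{lem} \label{lem:ws}
Let $\cT$ be weakly stable, and let $M$ have cohomology in $\cT$. If $M$ is
bounded below, or if $\cT$ is finite dimensional, then $\si_M$ is an isomorphism.
\end{lem}

\begin{proof}
The case of a single module is \cite[Proposition 3.6]{VY}, and the finite
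dimensional case is \cite[Theorem 3.8]{VY}. Neither needs flatness. The bounded
case follows from the first by induction on amplitude. Finally, $\RG$ preserves
lower bounds on cohomology. So $\HH^q(\si_M)$ is unchanged when $M$ is replaced
by its smart truncation in degrees $\leq q$.
\end{proof}

Conversely, if $\si_N$ is an isomorphism for all $N \in \cT$, then $\cT$ is
weakly stable by definition. We also note that
\begin{equation} \label{eqn:R1}
\RR^1 \Ga(N) = 0 \quad \text{for all } N \in \cT ,
\end{equation}
for any torsion class. Indeed, embed $N$ in an injective module $I$. Then
$\Ga(I) \to \Ga(I / N)$ is surjective, because $\cT$ is closed under extensions.
Closely related statements are in \cite[Section 3]{Vy}.

\section{Pro-Perfect Torsion Classes} \label{sec:rep}

Here we characterize the torsion classes whose derived torsion functor is a
tensor product. Weak stability plays no role in this section.

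A \emph{cohomological functor} $h$ on $\cD(A)$ is covariant, with values in
abelian groups. We say that an element of $h(M)$ \emph{comes from a perfect
complex} if it is in the image of $h(C)$ for some morphism $C \to M$ with $C$
perfect.

\begin{lem} \label{lem:finite}
Let $h$ be a cohomological functor on $\cD(A)$.
\begin{enumerate}
\item Assume $h$ commutes with direct sums of copies of $A[q]$, for each $q$. If
$F$ is a bounded complex of free modules, then every element of $h(F)$ comes from
a perfect complex.
\item Assume $h$ commutes with all direct sums. If $M$ is a module, then every
element of $h(M)$ comes from a perfect complex.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose bases of the modules $F^i$. The subcomplexes $C \sub F$ spanned by
finitely many basis elements form a directed set with union $F$. By assumption
$\varinjlim_C h(C^i[q]) \to h(F^i[q])$ is bijective for all $i$ and $q$. Stupid
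truncation gives finite filtrations of $F$ and of all the $C$, compatible with
the inclusions. By induction and the five lemma, $\varinjlim_C h(C) \to h(F)$ is
bijective.

\medskip \noindent
(2) A free resolution $F$ of $M$ is the homotopy colimit of its bounded
subcomplexes $F^{\geq -n}$. Thus $h(M) = \varinjlim h(F^{\geq -n})$, and (1)
applies.
\end{proof}

For $\fa \in \Filt(\cT)$, let $e_{\fa} \in \RR^0 \Ga(A / \fa)$ be the class of
the identity in (\ref{eqn:colim}).

\begin{lem} \label{lem:crit}
Either of the following conditions implies that $\cT$ is pro-perfect.
\begin{enumerate}
\item Every $e_{\fa}$ comes from a perfect complex.
\item There is a cohomological functor $h$ on $\cD(A)$ that commutes with direct
sums, and whose restriction to $\cD^{\mathrm{b}}(A)$ is isomorphic to
$\RR^0 \Ga$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose $e_{\fa}$ comes from $C \to A / \fa$. By (\ref{eqn:colim}) its preimage
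is represented by a morphism $A / \fb \to C$. After shrinking $\fb$, the
composition $A / \fb \to C \to A / \fa$ is the canonical surjection. So (1)
suffices. And (2) implies (1) by Lemma \ref{lem:finite}(2), since perfect
complexes are bounded.
\end{proof}

Put $P := \RG(A) \in \cD(A, A)$ and $\rho := \si_A : P \to A$. We adapt the
comparison morphism of \cite[Section 7]{VY} to the nonflat case. Choose a
K-injective resolution $A \to J$ over $A \ot \til{A}^{\op}$, so that
$P = \Ga(J)$. Represent $M \in \cD(A, B)$ by a DG module $Q$ that is K-flat over
$\til{A}$, for instance a semi-free one. Then $J \ot_{\til{A}} Q$ also represents
$M$, and we have morphisms
\[ \Ga(J) \ot_{\til{A}} Q \to \Ga(J \ot_{\til{A}} Q)
\xrightarrow{\ \xi\ } \RG(J \ot_{\til{A}} Q) . \]
Their composition defines a morphism of triangulated functors
\begin{equation} \label{eqn:gamma}
\gamma : P \Lot_A (-) \to \RG , \qquad
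\si_M \circ \gamma_M = \rho \Lot_A \opn{id}_M .
\end{equation}
It is compatible with forgetting $B$.

\begin{thm}[Representability of Derived Torsion] \label{thm:rep}
For any torsion class $\cT \sub \cM(A)$, these conditions are
equivalent\textup{:}
\begin{enumerate}
\rmitem{i} $\cT$ is pro-perfect.
\rmitem{ii} $\cT$ is quasi-compact and locally finite dimensional.
\rmitem{iii} The functor $\RG$ on $\cD(A)$ commutes with direct sums.
\rmitem{iv} The morphism $\gamma$ is an isomorphism on $\cD(A, B)$, for every
$B$.
\rmitem{v} The functor $\RG$ on $\cD(A)$ has a right adjoint.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (iii): For a family of complexes $M_x$, the map
\[ \bigoplus\nolimits_x \Hom_{\cD(A)}(A / \fa, M_x) \to
\Hom_{\cD(A)} \bigl( A / \fa, \bigoplus\nolimits_x M_x \bigr) \]
is injective. Choose a factorization $A / \fb \to C \to A / \fa$ with $C$
perfect. Any morphism $A / \fa \to \bigoplus M_x$ factors through a finite subsum
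after pullback to $C$, and hence after pullback to $A / \fb$. So the direct limit
of these maps is bijective. Now use (\ref{eqn:colim}).

\medskip \noindent
(iii) $\Rightarrow$ (i): Apply Lemma \ref{lem:crit}(2) with $h = \RR^0 \Ga$.

\medskip \noindent
(i) $\Rightarrow$ (ii): Quasi-compactness follows from (iii). With $C$ as above,
there is some $q \geq 1$ such that $\Hom_{\cD(A)}(C, M[q]) = 0$ for all modules
$M$. For this $q$ the map $\Ext^q_A(A / \fa, M) \to \Ext^q_A(A / \fb, M)$ is
zero.

\medskip \noindent
(ii) $\Rightarrow$ (i): Given $\fa$, take $q$ as in Definition \ref{dfn:main}(2),
and a free resolution $F \to A / \fa$. There is a distinguished triangle
\[ F^{> -q} \to A / \fa \to N[q] \to \]
in which $N$ is a module. The image of $e_{\fa}$ in $\RR^q \Ga(N)$ comes from
$\Ext^q_A(A / \fa, N)$, so it is zero. Thus $e_{\fa}$ lifts to
$\RR^0 \Ga(F^{> -q})$. By quasi-compactness and Lemma \ref{lem:finite}(1), it
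comes from a perfect complex. Lemma \ref{lem:crit}(1) applies.

\medskip \noindent
(iii) $\Rightarrow$ (iv): We may assume that $B = \K$. Both functors commute with
direct sums, so the $M$ for which $\gamma_M$ is an isomorphism form a localizing
subcategory of $\cD(A)$. It contains $A$, because $\gamma_A = \xi_J$ and $J$ is
K-injective over $A$. Hence it is all of $\cD(A)$.

\medskip \noindent
(iv) $\Rightarrow$ (v) $\Rightarrow$ (iii): The right adjoint is
$\RHom_A(P, -)$, and left adjoints preserve direct sums.
\end{proof}

By (iv), if $\cT$ is pro-perfect then the functors $\RR^q \Ga$ commute with
direct limits of modules.

\begin{rem}
The principle behind Lemma \ref{lem:finite}, that cohomological functors which
preserve direct sums are controlled by compact objects, is familiar from Krause's
work on smashing subcategories \cite{Kr}.
\end{rem}

\section{Weak Proregularity and the MGM Equivalence} \label{sec:MGM}

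In this section we prove Theorem \ref{thm:A}. Let $G := \RHom_A(P, -)$, and let
$\tau : \opn{Id} \to G$ be induced by $\rho$. We denote by
$\cD(A, B)_{\mathrm{tor}}$ and $\cD(A, B)_{\mathrm{com}}$ the full subcategories
on which $\si$ and $\tau$, respectively, are isomorphisms.

\begin{thm}[Noncommutative MGM Equivalence] \label{thm:MGM}
Conditions \textup{(i)--(iv)} of Theorem \textup{\ref{thm:A}} are equivalent.
They imply the following, for every $B$.
\begin{enumerate}
\item $(\RG, G)$ is an adjoint pair of functors on $\cD(A, B)$.
\item Both $(\RG, \si)$ and $(G, \tau)$ are idempotent.
\item Their essential images are $\cD(A, B)_{\mathrm{tor}}$ and
$\cD(A, B)_{\mathrm{com}}$.
\item They restrict to quasi-inverse equivalences between these two categories.
\end{enumerate}
Moreover $\cD(A)_{\mathrm{tor}} = \Loc(\cT)$.
\end{thm}

Since (1) and (2) contain condition (iv), Theorem \ref{thm:A} follows.

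\begin{proof}
The equivalence (i) $\Leftrightarrow$ (ii) is immediate from Theorem
\ref{thm:rep}.

\medskip \noindent
(i) $\Rightarrow$ (iv): By Theorem \ref{thm:rep}, the functor $\RG$ has a right
adjoint and commutes with direct sums. So $\cD(A)_{\mathrm{tor}}$ is localizing.
It contains $\cT$ by Lemma \ref{lem:ws}. Since $\RG$ takes values in $\Loc(\cT)$,
we get $\cD(A)_{\mathrm{tor}} = \Loc(\cT)$, and $\si_{\RG(M)}$ is an isomorphism
for all $M$. Now use Lemma \ref{lem:two}.

\medskip \noindent
(iv) $\Rightarrow$ (iii): For an injective module $I$ we have
$\RG(I) \cong \Ga(I)$, so idempotence gives weak stability. If
$M \in \cT^{\perp}$ then $\RG(M) = 0$, by (\ref{eqn:colim}). The converse follows
from Lemmas \ref{lem:ws} and \ref{lem:lift}, with $L = N[q]$ for $N \in \cT$.
Thus $\cT^{\perp}$ is the kernel of a left adjoint, and it is closed under direct
sums.

\medskip \noindent
(iii) $\Rightarrow$ (i): Let $M$ be bounded below. By Lemmas \ref{lem:ws} and
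\ref{lem:two}, $\RG(\si_M)$ is an isomorphism. By Lemma \ref{lem:lift}, again
with $L = N[q]$, the cone of $\si_M$ lies in $\cT^{\perp}$. In particular the
cone $E \in \cD(A, A)$ of $\rho$ lies in $\cT^{\perp}$ as a complex of left
modules.

Both $\Loc(\cT)$ and $\cT^{\perp}$ are localizing. Therefore the statements
\[ P \Lot_A M \in \Loc(\cT) \quad \text{and} \quad E \Lot_A M \in \cT^{\perp} , \]
which hold for $M = A$, hold for all $M \in \cD(A)$. It follows that the cone of
$\gamma_M$ lies in $\Loc(\cT)$. If $M$ is bounded below, this cone also lies in
$\cT^{\perp}$, by (\ref{eqn:gamma}) and the octahedral axiom, so it is zero.
Lemma \ref{lem:crit}(2), with $h = \HH^0(P \Lot_A -)$, shows that $\cT$ is
pro-perfect.

\medskip
The rest is formal; compare \cite[Section 6]{VY}. Write $F := \RG$. The
idempotence of $(F, \si)$ on $\cD(A, B)$ can be checked in $\cD(A)$. Theorem
\ref{thm:rep} gives an adjunction
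\[ \Hom(F(X), Y) \cong \Hom(X, G(Y)) , \]
which is (1). By (\ref{eqn:gamma}) it sends $f \circ \si_X$ to $\tau_Y \circ f$,
for $f : X \to Y$. Hence it identifies $\Hom(X, \tau_{G(Y)})$ with
$\Hom(F(\si_X), Y)$, and $\Hom(X, G(\tau_Y))$ with $\Hom(\si_{F(X)}, Y)$. This
proves (2), and (3) follows from (2).

The map $\Hom(X, G(\si_M)) \cong \Hom(F(X), \si_M)$ is bijective by Lemma
\ref{lem:lift}. So $G(\si_M)$ is an isomorphism for every $M$. Dually,
$F(\tau_M)$ is an isomorphism. We obtain functorial isomorphisms
$M \to G(M) \leftarrow G(F(M))$ for derived complete $M$, and
$M \leftarrow F(M) \to F(G(M))$ for derived torsion $M$. This is (4).
\end{proof}

Over a commutative ring the criterion simplifies.

\begin{cor} \label{cor:comm}
Let $A$ be commutative. Then $\cT$ is weakly proregular if and only if it is
weakly stable and the finitely generated ideals are cofinal in $\Filt(\cT)$. In
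particular, a finitely generated ideal $\fa$ is weakly proregular in the
classical sense if and only if $\cT_{\fa}$ is weakly proregular.
\end{cor}

\begin{proof}
Suppose $A / \fb \to A / \fa$ factors through a perfect complex $C$. We have
$A / \fa = \varinjlim A / \fc$, over the finitely generated ideals
$\fc \sub \fa$, and $\Hom_{\cD(A)}(C, -)$ commutes with this limit. So the
surjection lifts to a map $A / \fb \to A / \fc$. After enlarging $\fc$ this map
sends $1$ to $1$. Then $\fb \sub \fc$, and $\fc \in \Filt(\cT)$.

Conversely, suppose the finitely generated ideals $\fc \in \Filt(\cT)$ are
cofinal. Let $K_{\fc}$ be the Koszul complex on generators of $\fc$. It is
bounded with torsion cohomology, so $K_{\fc} \in \Loc(\cT)$. The module $A / \fc$
is a direct summand of $K_{\fc} \ot_A A / \fc$, which lies in the localizing
subcategory generated by $K_{\fc}$. Every torsion module has a left resolution by
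direct sums of modules $A / \fc$. Therefore the perfect complexes $K_{\fc}$
generate $\Loc(\cT)$, and $\cT^{\perp}$ is closed under direct sums. Now use
condition (iii).

The last assertion follows from \cite[Theorem 0.3]{VY}, which says that $\fa$ is
weakly proregular if and only if $\cT_{\fa}$ is weakly stable.
\end{proof}

\section{Symmetric Derived Torsion} \label{sec:symm}

The proof in \cite{VY} writes the two derived torsion functors as tensor
products, in order to commute them. We use only their universal properties.

\begin{thm} \label{thm:symm}
Let $\cT \sub \cM(A)$ and $\cS^{\op} \sub \cM(B^{\op})$ be weakly stable, and let
$M \in \cD(A, B)$ have weakly symmetric derived torsion. Assume that $M$ is
bounded below, or that both classes are finite dimensional. Then there is a
unique morphism
\[ \ep_M : \RG_{\cT}(M) \to \RG_{\cS^{\op}}(M) \]
over $M$ in $\cD(A, B)$. It is an isomorphism, and it is functorial in such $M$.
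\end{thm}

\begin{proof}
Denote the two copointed functors by $(F_1, \si^1)$ and $(F_2, \si^2)$, and put
$M_i := F_i(M)$. The cohomology of $M_i$ is torsion on both sides, and $M_i$ is
bounded below if $M$ is. By Lemma \ref{lem:ws}, $\si^j_{M_i}$ is an isomorphism
for all $i$ and $j$. By Lemma \ref{lem:two}, so is $F_j(\si^j_M)$. Lemma
\ref{lem:lift} now shows that there is exactly one morphism
$\ep_{ji} : M_i \to M_j$ over $M$. By uniqueness, $\ep_{12} \circ \ep_{21}$ and
$\ep_{21} \circ \ep_{12}$ are identities. Put $\ep_M := \ep_{21}$.

Let $f : M \to M'$ be a morphism between two such complexes. Both
$F_2(f) \circ \ep_M$ and $\ep_{M'} \circ F_1(f)$ lift $f \circ \si^1_M$ through
$\si^2_{M'}$. They are equal by Lemma \ref{lem:lift}.
\end{proof}

\begin{rem} \label{rem:sharp}
Take $B = \K$ and $\cS^{\op} = \cM(\K)$, so that $\RG_{\cS^{\op}} = \opn{Id}$.
Every complex $M$ with cohomology in $\cT$ then has weakly symmetric derived
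torsion. It has a symmetry isomorphism exactly when $\si_M$ is an isomorphism.
Thus the conclusion of the theorem, even just for modules $M$, forces $\cT$ to be
weakly stable.
\end{rem}

\begin{exa} \label{exa:unbounded}
We construct a weakly proregular class $\cT$, and a complex $M \neq 0$ with
cohomology in $\cT$, such that $\RG(M) = 0$. By Remark \ref{rem:sharp}, the
boundedness assumption in Theorem \ref{thm:symm} cannot simply be dropped.

Let $\K$ be a field, $R_i := \K[x_i, y_i]$ and
$A := \K[x_1, y_1, x_2, y_2, \ldots]$. Put $\fp_i := (x_i, y_i) \sub A$ and
$\fb_n := (\fp_1 \cdots \fp_n)^n$. Let $\cT$ consist of the modules in which
every element is killed by some $\fb_n$. The ideal $\fb_n$ is extended from a
polynomial subring in finitely many variables. So $A / \fb_n$ is perfect and
$\fb_n$ is a weakly proregular ideal. Thus $\cT$ is pro-perfect. For $q > 0$ the
functor $\RR^q \Ga = \varinjlim \RR^q \Ga_{\fb_n}$ vanishes on finitely generated
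torsion modules, and by direct limits on all of $\cT$. Hence $\cT$ is weakly
proregular.

Consider the \v{C}ech complex
\[ E_i := \bigl( R_i[x_i^{-1}] \oplus R_i[y_i^{-1}] \to
R_i[(x_i y_i)^{-1}] \bigr) , \]
placed in degrees $-1$ and $0$. The class of $(x_i y_i)^{-1}$ in $\HH^0(E_i)$ is
nonzero, and it is killed by $x_i$ and $y_i$. The maps $R_i \to E_i$,
$1 \mapsto (x_i y_i)^{-1}$, make the complexes
\[ M_n := E_1 \ot \cdots \ot E_n \ot \K[x_i, y_i : i > n] \]
into a direct system. Let $M$ be its limit. By the K\"unneth formula
$\HH^0(M) \neq 0$, and the image of $\HH(M_{n - 1})$ in $\HH(M_n)$ is killed by
$\fp_n$. So $M$ has cohomology in $\cT$.

For $m \geq n$, each term of $M_m$ is a finite direct sum of modules, on each of
which some element of $\fb_n$ acts invertibly. So $\RHom_A(A / \fb_n, M_m) = 0$.
As $A / \fb_n$ is perfect, also $\RHom_A(A / \fb_n, M) = 0$. By (\ref{eqn:colim})
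we get $\RG(M) = 0$.
\end{exa}

\section{Derived Completion} \label{sec:compl}

In this section $\fa \sub A$ is a two-sided ideal, finitely generated on each
side. We write $A_n := A / \fa^n$ and
$\La_{\fa}(M) := \varprojlim \, (A_n \ot_A M)$. The functor $\LL_{\fa}$ is
computed with K-projective resolutions. Put
\[ P := \RG_{\fa}(A) , \qquad P' := \RG_{\fa^{\op}}(A) , \]
both in $\cD(A, A)$. For a right module $Y$ we write
$Y^+ := \Hom_{\Z}(Y, \mathbb{Q} / \Z)$.

A tower $\{ V_n \}$ is \emph{pro-zero} if for every $n$ some transition map
$V_m \to V_n$ is zero. The following lemma is a case of a theorem of Emmanouil
\cite{Em}. Positselski \cite[Section 3]{Po} uses the same device to detect weak
proregularity in the commutative case.

\begin{lem} \label{lem:Em}
Let $\{ V_n \}$ be a tower of abelian groups. If $\varprojlim$ and
$\varprojlim^1$ both vanish on $\{ V_n^{\oplus \N} \}$, then $\{ V_n \}$ is
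pro-zero.
\end{lem}

\begin{proof}
Otherwise there are $n$ and elements $v_m \in V_m$, for $m \geq n$, with nonzero
images in $V_n$. Place $v_m$ in the $m$-th summand of $V_m^{\oplus \N}$. Since
$\varprojlim^1 = 0$, there are $w_m \in V_m^{\oplus \N}$ with
$w_m - \bar{w}_{m + 1} = v_m$, where the bar denotes the transition map. For a
fixed $j \geq n$, the $j$-th components of the $w_m$ with $m > j$ form an element
of $\varprojlim V_m = 0$. So the $j$-th component of $w_n$ is the image of $v_j$.
Then $w_n$ has infinitely many nonzero components, which is impossible.
\end{proof}

The next result is a counterpart of Theorem \ref{thm:rep}. Note the change of
sides.

\begin{thm} \label{thm:corep}
These conditions are equivalent\textup{:}
\begin{enumerate}
\rmitem{i} The class $\cT^{\op}_{\fa}$ of right modules is pro-perfect.
\rmitem{ii} $\LL_{\fa} \cong \RHom_A(P', -)$ as pointed functors on $\cD(A)$.
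\rmitem{iii} The functor $\LL_{\fa}$ on $\cD(A)$ has a left adjoint.
\end{enumerate}
\end{thm}

\begin{proof}
(i) $\Rightarrow$ (ii): Choose a K-injective resolution $A \to J$ over
$\til{A} \ot A^{\op}$. For a complex $N$ of right $A$-modules, put
$N^* := \Hom_{A^{\op}}(N, J)$. Then $P' = \bigcup_n A_n^* \sub J$.

Let $M$ be a K-projective complex of $A$-modules. Choose a resolution
$J \ot_A M \to I$ over $\til{A}$, with $I$ K-injective and injective as a graded
module. Evaluation gives homomorphisms
\[ \theta_N : N \ot_A M \to \Hom_{\til{A}}(N^*, I) . \]
These form a morphism of triangulated functors of $N \in \cD(A^{\op})$. It is an
isomorphism for $N = A$, and therefore for all perfect $N$. By (i), the kernels
and the cokernels of the maps $\HH^q(\theta_{A_n})$ form pro-zero towers. So
these maps induce bijections on $\varprojlim$ and on $\varprojlim^1$.

The $\theta_{A_n}$ are $A$-linear, and they form a morphism between two towers of
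complexes with surjective transition maps. By the Milnor exact sequences, their
limit
\[ \La_{\fa}(M) \to \Hom_{\til{A}}(P', I) = \RHom_A(P', M) \]
is a quasi-isomorphism. It is functorial in $M \in \cD(A)$. It respects the
morphisms from $M$, by the naturality of $\theta$ for $A \to A_n$.

\medskip \noindent
(ii) $\Rightarrow$ (iii): The left adjoint is $P' \Lot_A (-)$.

\medskip \noindent
(iii) $\Rightarrow$ (i): We proceed in three steps.

\medskip \noindent
Step 1. Let $Q$ be a semi-free complex representing the value of the left adjoint
at $A$. By Yoneda's lemma there is a $0$-cocycle $u \in \La_{\fa}(Q)$ such that
\begin{equation} \label{eqn:univ}
\Hom_A(Q, M) \to \La_{\fa}(M) , \qquad f \mapsto \La_{\fa}(f)(u) ,
\end{equation}
is a quasi-isomorphism for every semi-free complex $M$.

The element $u$ involves only countably many basis elements of $Q$. So
$u \in \La_{\fa}(Q_0)$ for a subcomplex $Q_0$ spanned by countably many basis
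elements. By the universal property of $u$, the inclusion $Q_0 \to Q$ has a
section up to homotopy. Hence $Q$ is homotopy equivalent to the mapping telescope
of an endomorphism of $Q_0$, by the usual splitting of idempotents \cite{BN}. We
may thus assume that $Q$ has a countable basis.

Write $Q = \bigcup C_n$, an increasing union of subcomplexes spanned by finitely
many basis elements. We take $C_n$ so large that the image $u_n$ of $u$ in
$A_n \ot_A Q$ lies in $A_n \ot_A C_n$.

\medskip \noindent
Step 2. Let $C_n^{\vee} := \Hom_A(C_n, A)$, a perfect complex of right modules.
Evaluation at $u_n$ gives a morphism of towers $v_n : C_n^{\vee} \to A_n$, and
(\ref{eqn:univ}) is the limit of the maps $v_n \ot_A \opn{id}_M$. Let $X_n$ be
the cone of $v_n$. The tower $\{ X_n \}$ has surjective transition maps. Taking
$M = A^{\oplus \N}$, we see that $\varprojlim X_n^{\oplus \N}$ is acyclic. By the
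Milnor sequence and Lemma \ref{lem:Em}, each tower $\{ \HH^q(X_n) \}$ is
pro-zero.

\medskip \noindent
Step 3. For $Y \in \cD(A^{\op})$ put
\begin{align*}
h^q(Y) & := \varinjlim \Hom_{\cD(A^{\op})}(C_n^{\vee}, Y[q])
= \HH^q(Y \ot_A Q) , \\
z^q(Y) & := \varinjlim \Hom_{\cD(A^{\op})}(X_n, Y[q]) .
\end{align*}
By (\ref{eqn:colim}) there is a functorial exact sequence
\[ \cdots \to h^{q - 1}(Y) \to z^q(Y) \to \RR^q \Ga_{\fa^{\op}}(Y) \to
h^q(Y) \to \cdots . \]
If $Y$ is a module and $q < 0$, then
\[ h^q(Y)^+ \cong \HH^{-q}(\RHom_A(Q, Y^+)) \cong \HH^{-q}(\LL_{\fa}(Y^+)) = 0 . \]
So $z^q$ vanishes on modules for $q < 0$. By Step 2, every $z^q$ vanishes on
injective modules. Dimension shifting shows that every $z^q$ vanishes on all
modules, and hence on $\cD^{\mathrm{b}}(A^{\op})$. Thus
$\RR^0 \Ga_{\fa^{\op}} \cong h^0$ on bounded complexes. Since $h^0$ commutes with
direct sums, Lemma \ref{lem:crit}(2) applies.
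\end{proof}

\begin{thm}[Derived Completion] \label{thm:compl}
These conditions are equivalent\textup{:}
\begin{enumerate}
\rmitem{i} The functor $\RG_{\fa}$ on $\cD(A)$ is idempotent, and $\LL_{\fa}$ is
its right adjoint.
\rmitem{ii} $\cT_{\fa}$ and $\cT^{\op}_{\fa}$ are weakly proregular, and the
bimodule $A$ has weakly symmetric derived torsion.
\end{enumerate}
In this case $\LL_{\fa} \cong G_{\cT_{\fa}}$ as pointed functors.
\end{thm}

\begin{proof}
(ii) $\Rightarrow$ (i): By Theorem \ref{thm:symm} there is an isomorphism
$P \cong P'$ over $A$ in $\cD(A, A)$. By Theorem \ref{thm:corep} we get
$\LL_{\fa} \cong \RHom_A(P, -)$ as pointed functors. Now apply Theorem
\ref{thm:MGM}.

\medskip \noindent
(i) $\Rightarrow$ (ii): The class $\cT_{\fa}$ is weakly proregular by Theorem
\ref{thm:MGM}. By Theorem \ref{thm:corep}, the class $\cT^{\op}_{\fa}$ is
pro-perfect, and $P' \Lot_A (-)$ is left adjoint to $\LL_{\fa}$. Therefore
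$\RG_{\fa} \cong P' \Lot_A (-)$. Evaluating at $A$ gives an isomorphism
$P \cong P'$ in $\cD(A)$, which commutes with right multiplication by each
element of $A$. So $\HH^q(P) \cong \HH^q(P')$ as bimodules, and these are torsion
on both sides.

It remains to show that $\cT^{\op}_{\fa}$ is weakly stable. Let $E \in \cD(A)$ be
the cone of $P \to A$. By idempotence $\RG_{\fa}(E) = 0$, so by adjunction
$\RHom_A(E, \LL_{\fa}(N)) = 0$ for all $N$. Suppose $N$ is a module killed by
$\fa^n$. A projective resolution $F \to N$ factors through $\La_{\fa}(F)$, so $N$
is a direct summand of $\LL_{\fa}(N)$. Hence $\RHom_A(E, N) = 0$.

Taking $N = Y^+$, we get $Y \Lot_A E = 0$ for every right module $Y$ killed by a
power of $\fa$. By direct limits this holds for all $Y \in \cT^{\op}_{\fa}$. For
such $Y$, Theorem \ref{thm:rep} over $A^{\op}$ gives isomorphisms
\[ \RG_{\fa^{\op}}(Y) \cong Y \Lot_A P' \cong Y \Lot_A P \cong Y \]
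in $\cD(\K)$. Thus $\RR^q \Ga_{\fa^{\op}}(Y) = 0$ for $q > 0$.
\end{proof}

For a general torsion class, and an unspecified completion functor, there is the
following criterion.

\begin{prop} \label{prop:anyLa}
Let $\cT$ be weakly proregular, and let $P = \RG_{\cT}(A)$. There is an additive
endofunctor $\La$ of $\cM(A)$ with $G_{\cT} \cong \LL$ if and only if both of
these conditions hold\textup{:}
\begin{enumerate}
\rmitem{a} $\Ext^1_A(P, M) = 0$ for all modules $M$.
\rmitem{b} $\Ext^q_A(P, F) = 0$ for all free modules $F$ and all $q < 0$.
\end{enumerate}
\end{prop}

\begin{proof}
Necessity is clear. For sufficiency, note that $G_{\cT}$, being an adjoint, does
not depend on the choice of $\til{A}$. Choose $\til{A}$ with free components over
$\K$, and a semi-free representative $Q$ of $P$ over $A \ot \til{A}^{\op}$. Then
$Q$ is K-projective over $A$.

Let $Z := \mathrm{d}(Q^{-1})$. The DG submodule
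$Q' := (\cdots \to Q^{-1} \to Z \to 0)$ is acyclic. By (a), the map
$\mathrm{d} : Q \to Z[1]$ is null-homotopic over $A$, and a homotopy provides a
retraction $Q^0 \to Z$. So $Q'$ is a direct summand of $Q$ over $A$. Thus
$\bar{Q} := Q / Q'$ represents $P$, is K-projective over $A$, and is concentrated
in degrees $\geq 0$.

For a module $M$, put $\La(M) := \HH^0(\Hom_A(\bar{Q}, M))$. This is a quotient
of $\Hom_A(\bar{Q}^0, M)$. For a complex $M$ we get a functorial
$\til{A}$-linear map $\Hom_A(\bar{Q}, M) \to \La(M)$. It is a quasi-isomorphism
when $M$ is a free module, by (b). The same then holds for a bounded above
complex of free modules, since the double complex has finitely many terms in each
total degree. For an arbitrary complex of free modules, pass to the inverse limit
over its stupid quotients $M^{\leq n}$; both towers have surjective transition
maps.
\end{proof}

\begin{que}
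Let $A = \K$ be commutative. By Theorems \ref{thm:rep} and \ref{thm:corep}, the
functor $\LL_{\fa}$ is right adjoint to $\RG_{\fa}$ exactly when $\cT_{\fa}$ is
pro-perfect. Does this alone force $\fa$ to be weakly proregular? We do not know.
Over noncommutative rings pro-perfect does not imply weakly stable, by Example
\ref{exa:lie}.
\end{que}

\section{Examples and Counterexamples} \label{sec:exa}

In this final section $\K$ is a field. We first show that Theorem \ref{thm:MGM}
goes beyond Theorem \ref{thm:VY} even when flatness is not an issue.

\begin{exa} \label{exa:inf}
Here is a weakly proregular class of infinite dimension, defined by a single
normal element. Let $R := \K[x_1, x_2, \ldots]$, with the surjective endomorphism
$\phi(x_1) = 0$, $\phi(x_{i + 1}) = x_i$. Let $A := \bigoplus_{j \geq 0} t^j R$
be the skew polynomial ring with $r t = t \phi(r)$, and let $\fa := t A = A t$.

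The left annihilator of $t^n$ is $A x_1 + \cdots + A x_n$, and $A$ is a free
right $R$-module. So the left ideal $\fa^n = A t^n$ is resolved by the Koszul
complex
\[ K_n := A \ot_R \opn{K}(R; x_1, \ldots, x_n) . \]
Thus every $A / \fa^n$ is perfect, and $\cT_{\fa}$ is pro-perfect.

Let $e_S$, for $S \sub \{ 1, \ldots, n \}$, be the standard basis of $K_n$.
Because $x_{i + 1} t = t x_i$ and $x_1 t = 0$, the inclusion
$\fa^{n + 1} \sub \fa^n$ lifts to the chain map $K_{n + 1} \to K_n$ given by
\[ e_S \mapsto t \, e_{S - 1} \ \text{ if } 1 \notin S , \qquad
e_S \mapsto 0 \ \text{ if } 1 \in S , \]
where $S - 1 := \{ i - 1 \mid i \in S \}$. For a module $M$ and $q \geq 2$ we
have
\[ \RR^q \Ga_{\fa}(M) = \varinjlim \HH^{q - 1}(\Hom_A(K_n, M)) . \]
If $t M = 0$, the transition maps vanish. By extensions, direct limits and
(\ref{eqn:R1}), it follows that $\RR^q \Ga_{\fa}$ vanishes on $\cT_{\fa}$ for all
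$q > 0$. So $\cT_{\fa}$ is weakly proregular.

Now take $M = \K$, with $t$ acting as $1$ and all $x_i$ as $0$. The differentials
of $\Hom_A(K_n, M)$ vanish, and the transition maps are injective. Hence
$\RR^q \Ga_{\fa}(M) \neq 0$ for every $q \geq 2$.
\end{exa}

The ring in the next theorem is a version of Dieudonn\'e's ring, which is
noetherian on one side only.

\begin{thm} \label{thm:nokoszul}
Let $A := \K \langle t, \ep \rangle / (\ep^2, \ep t)$ and $\fm := (t, \ep)$. The
ring $A$ is left noetherian, and $\cT_{\fm}$ is weakly proregular, with
$\RR^q \Ga_{\fm} = 0$ on modules for $q \geq 2$. But every perfect complex with
cohomology in $\cT_{\fm}$ is zero.
\end{thm}

\begin{proof}
The elements $t^j$ and $t^j \ep$ form a basis of $A$. So $A$ is a free left
$\K[t]$-module of rank $2$, and it is left noetherian. For $n \geq 1$ we have
\[ \fm^n = A t^n \oplus A t^{n - 1} \ep , \]
and both generators have left annihilator $A \ep$. Let $A^2 \to \fm^n$ be the
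surjection given by these generators. Since $\ep t = 0$, the formulas
$t^{n + 1} \mapsto (t, 0)$ and $t^n \ep \mapsto (0, t)$ define a lift
$\fm^{n + 1} \to A^2$ of the inclusion. Therefore
$A / \fm^{n + 1} \to A / \fm^n$ factors through the complex $A^2 \to A$ in
degrees $-1$ and $0$. So $\cT_{\fm}$ is pro-perfect, and $\RR^q \Ga_{\fm} = 0$
for $q \geq 2$. It is weakly stable by (\ref{eqn:R1}).

Let $C$ be a bounded complex of finitely generated projective modules, with
torsion cohomology. The ideal $A \ep$ is two-sided, with quotient $\K[t]$. As a
$\K[t]$-$A$-bimodule it is isomorphic to $\K[t] \ot (A / \fm)$. Writing
$\bar{C} := \K[t] \ot_A C$, we obtain an exact sequence of complexes of
$\K[t]$-modules
\[ 0 \to \K[t] \ot (\bar{C} / t \bar{C}) \to C \to \bar{C} \to 0 . \]
Put
\[ r_q := \dim_{\K(t)} \HH^q \bigl( \K(t) \ot_{\K[t]} \bar{C} \bigr) , \qquad
s_q := \dim_{\K} \HH^q(\bar{C} / t \bar{C}) . \]
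The complex $\K(t) \ot_{\K[t]} C$ is acyclic, so $r_q = s_{q + 1}$. On the other
hand $r_q \leq s_q$, because the ranks of the differentials of $\bar{C}$ can only
drop at $t = 0$. Thus $s_{q + 1} \leq s_q$ for all $q$. Since $s_q = 0$ for
$q \ll 0$, the complex $\bar{C} / t \bar{C} = C / \fm C$ is acyclic.

If $C$ were not acyclic, its top nonzero cohomology module $H$ would be finitely
generated, with $H = \fm H$. Being torsion, $H$ is killed by a power of $\fm$. So
$H = 0$, a contradiction.
\end{proof}

\begin{rem}
By Theorem \ref{thm:MGM}, $\Loc(\cT_{\fm})$ is a nonzero smashing subcategory of
$\cD(A)$, and it has no nonzero compact objects. So the telescope conjecture
fails for this left noetherian ring, whereas it holds for commutative noetherian
rings \cite{Ne}. The counterexamples in \cite{Ke} and \cite{KS} come from
idempotent ideals. A specialization inequality for ranks is also used by Frolov
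\cite{Fr} to rule out compact generation, in a different example.
\end{rem}

\begin{exa} \label{exa:tri}
Let $R$ and $S$ be $\K$-rings, let $N$ be an $R$-$S$-bimodule, and put
\[ A := \begin{pmatrix} R & N \\ 0 & S \end{pmatrix} , \qquad
e := \begin{pmatrix} 1 & 0 \\ 0 & 0 \end{pmatrix} . \]
The modules killed by $e$ form a torsion class $\cT = \cM(S)$. Its filter has the
least element $e A$, and $\Ga = \Hom_A(S, -)$. As $S$ is a projective right
$A$-module, injective $S$-modules are injective over $A$. So $\Ga$ preserves
injectives, and $\cT$ is weakly stable.

We regard $R$-modules as $A$-modules through $A \to R$; then $R = A e$ is
projective. The exact sequence $0 \to N \to A (1 - e) \to S \to 0$ gives
$\RR^q \Ga(M) \cong \Ext^{q - 1}_R(N, M)$ for every $R$-module $M$. It also shows
that $\cT$ is finite dimensional when $R = \K$.

\begin{enumerate}
\rmitem{a} Take $R = \K[\ep] / (\ep^2)$ and $N = S = \K$. Then $A$ is artinian,
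so $\cT$ is quasi-compact. It is not locally finite dimensional, because
$\Ext^q_A(S, -) = \RR^q \Ga$ is nonzero for all $q \geq 1$.

\rmitem{b} Take $R = S = \K$, and $N$ of infinite dimension. Then $\cT$ is finite
dimensional, but $\RR^1 \Ga$ does not commute with direct sums.

\rmitem{c} Take $R = N = \K$ and $S = \K[\ep] / (\ep^2)$. Then $A$ has dimension
$4$, and all the hypotheses of Theorem \ref{thm:VY} hold. Let $L$ be the simple
$S$-module. The complex $\RG(A e) \cong L[-1]$ is a direct summand of $P$ in
$\cD(A)$, and $\Ext^q_A(L, L) = \Ext^q_S(L, L) \neq 0$ for all $q \geq 0$. So
$G_{\cT}(L)$ is unbounded, and $G_{\cT}$ has infinite cohomological dimension.
\end{enumerate}
Weakly stable classes that fail the other hypotheses of Theorem \ref{thm:VY}
appear already in \cite[Section 4]{Vy}. By Theorem \ref{thm:rep}, in (a) and (b)
the functor $\RG$ has no right adjoint.
\end{exa}

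\begin{exa} \label{exa:lie}
Let $A$ be the enveloping algebra of the Lie algebra with basis $x, y, h$ and
brackets $[h, x] = x$, $[h, y] = -y$, $[x, y] = 0$. Let $\fa$ be the augmentation
ideal. Since $A$ is noetherian of finite global dimension, $\cT_{\fa}$ is
pro-perfect.

The elements $x$ and $y$ lie in every power of $\fa$, so
$A / \fa^n = \K[h] / (h^n)$. By change of rings,
\[ \RG_{\fa}(\K) \cong \RG_{(h)} \bigl( \RHom_A(\K[h], \K) \bigr) . \]
The $\K[h]$-module $\Ext^q_A(\K[h], \K)$ is the $q$-th exterior power of the dual
of $\K x \oplus \K y$. The element $h$ acts on it invertibly for $q = 1$, and as
zero for $q = 0, 2$. Hence $\RR^2 \Ga_{\fa}(\K) \cong \K$, and $\cT_{\fa}$ is not
weakly stable, by Lemma \ref{lem:ws}.

The ideal $\fa$ is generated by the sequence $(x, y, h)$, in which each element
is regular and normal modulo its predecessors. So a regular normalizing sequence
in this sense need not give a weakly stable class, contrary to the expectation in
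\cite[Example 3.15]{VY}.
\end{exa}

\end{document}
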